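\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newcommand{\der}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\qedsymbol}{$\bullet$}

\begin{document}
\title[Minimal identities by double counting]
{Minimal identities of right-symmetric Witt algebras by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vector fields in $n$ variables form a right-symmetric algebra under the
product $u\der_i\circ v\der_j=v\der_j(u)\der_i$. A theorem of
Dzhumadil'daev says that, for polynomial, Laurent or divided power
coefficients, this algebra satisfies the standard left identity of degree
$2n+1$, that it has no left identity of smaller degree, and that the
standard identities span the left identities of degree $2n+1$. In positive
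characteristic the last two statements concern multilinear identities.
We give a short proof of the whole theorem from the definition of the
product. The identity is obtained by evaluating one signed sum in two ways.
The Amitsur--Levitzki theorem, on which the earlier proofs rest, is not
used and comes out as a special case.
\end{abstract}
\maketitle

\section{Introduction}

Amitsur and Levitzki \cite{AL} showed that
$$\sum_{\sigma\in Sym_{2n}}\sign\sigma\;M_{\sigma(1)}\cdots M_{\sigma(2n)}=0$$
for all $n\times n$ matrices $M_1,\ldots,M_{2n}$, and that the degree $2n$
cannot be lowered. Dzhumadil'daev \cite{Dzh} found the counterpart for the
right-symmetric Witt algebras of rank $n$. They satisfy
\begin{equation}\label{st}
\sum_{\sigma\in Sym_{2n}}\sign\sigma\;
a_{\sigma(1)}\circ(a_{\sigma(2)}\circ\cdots
(a_{\sigma(2n)}\circ a_{2n+1})\cdots)=0,
\end{equation}
and among left identities this one is minimal and essentially unique
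(Theorem~\ref{main}). For $n=1$ it is the Novikov identity
$a\circ(b\circ c)=b\circ(a\circ c)$.

The proof in \cite{Dzh} studies the left center and its normaliser, reduces
to linear vector fields by two inductions, and then quotes the theorems of
Amitsur and Levitzki. The shortest later proof that we know is due to
Kozybaev and Umirbaev \cite[Proposition 1 and Corollary 1]{KU}. They treat
polynomial vector fields in characteristic zero, and identities of the
multiplication operators. Following \cite[Lemma 4]{Um}, they identify these
operators with Jacobian matrices and again quote \cite{AL}. In both proofs
the essential cancellation takes place inside the matrix theorem. Rosset's
proof of that theorem \cite{Ros,Pro} uses a Grassmann algebra, the
Cayley--Hamilton theorem over its even part, and Newton's formulas. The
latter require division, so positive characteristic is reached by passing
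from $\mathbb Q$ to $\mathbb Z$. Swan's proof by Eulerian paths \cite{Swan}
needs none of these tools, but it is an induction with several cases.

We prove (\ref{st}) directly. Its terms are paths through $2n+2$ points. We
allow cycles beside the path, mark every second arrow, and add up the
resulting figures with signs. The sum is zero, because two among any $n+1$
indices from $\{1,\ldots,n\}$ are equal. The figures containing a cycle
cancel one another, and what is left is (\ref{st}). There is no reduction to
matrices, no determinant or trace, no induction on $n$ and no division, so
one argument covers all the algebras in all characteristics. Minimality and
uniqueness then follow from two explicit substitutions.

Both cancellations have classical ancestors. The first is the reason behind
the multilinear Cayley--Hamilton identity, from which Razmyslov \cite{Raz}
deduced the Amitsur--Levitzki theorem; Laue \cite{Laue} proved that identity
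by decomposing a graph into circuits. The second is the reason why a standard
polynomial of even degree has trace zero \cite{Kos,Ros}. Our contribution is
to perform the two on a single sum with coefficients $\pm1$, which removes
the algebra between them. We have not met this argument in the literature.
The substitutions are not new: they are the staircases of matrix units, with
one idempotent repeated, that are customary in the matrix case
(cf.~\cite{AL}). A staircase ending in a constant vector field is already
used for minimality in \cite{Dzh}. None of the cited results is needed below.

\section{Right-symmetric Witt algebras}

Let $\K$ be a field of characteristic $p\ge0$. An algebra is
\emph{right-symmetric} when $a\circ(b\circ c)-(a\circ b)\circ c$ is symmetric
in $b$ and $c$. Products written without brackets are bracketed from the
right, so that $a\circ b\circ c=a\circ(b\circ c)$.

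Take a commutative associative algebra $U$ with unit and with commuting
derivations $\der_1,\ldots,\der_n$. The \emph{right-symmetric Witt algebra}
$U\D$ is the free $U$-module on the symbols $\der_1,\ldots,\der_n$, with the
product
\begin{equation}\label{prod}
u\der_i\circ v\der_j=v\,\der_j(u)\,\der_i .
\end{equation}

\medskip
\noindent{\bf Example 1.} Let $p=0$. The algebras
$U=\K[x_1^{\pm1},\ldots,x_n^{\pm1}]$ and $U=\K[x_1,\ldots,x_n]$, with their
partial derivatives, give $W_n^{rsym}$ and $W_n^{+rsym}$.

\medskip
\noindent{\bf Example 2.} Let $p>0$ and ${\bf m}=(m_1,\ldots,m_n)$, $m_i\ge1$.
The divided power algebra $U=O_n({\bf m})$ has the basis $x^{(\alpha)}$,
$0\le\alpha_i<p^{m_i}$, with
$x^{(\alpha)}x^{(\beta)}=\binom{\alpha+\beta}{\alpha}x^{(\alpha+\beta)}$ and
$\der_i(x^{(\alpha)})=x^{(\alpha-\epsilon_i)}$. Here $\epsilon_i$ is the
$i$-th unit vector, and symbols out of range are zero. It gives
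$W_n({\bf m})^{rsym}$. We write $x_i=x^{(\epsilon_i)}$.

\medskip
In both examples put $x_0=1$ and $e_{ij}=x_j\der_i$ for $1\le i\le n$,
$0\le j\le n$. By (\ref{prod}), these nonzero elements multiply by the rule
\begin{equation}\label{units}
e_{ij}\circ e_{kl}=\delta_{jk}\,e_{il}.
\end{equation}

\section{Left polynomial identities}

For a word ${\bf j}=(j_1,\ldots,j_d)$ in the positive integers, $d\ge1$, put
$t^{\bf j}=t_{j_1}\circ\cdots\circ t_{j_d}$. A \emph{left polynomial} is a
finite formal sum $f=\sum_{\bf j}\lambda_{\bf j}t^{\bf j}$ with
$\lambda_{\bf j}\in\K$. Its degree is the greatest length of a word with
$\lambda_{\bf j}\ne0$. It is \emph{multilinear} if each such word contains
each variable of $f$ exactly once. It is an \emph{identity} of $A$ if it
vanishes under all substitutions from $A$. We prove the theorem for formal
sums, so it also holds for their images in the free right-symmetric algebra.
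The \emph{standard} left polynomial is
$$s_{2n}^{rsym}(t_1,\ldots,t_{2n+1})=\sum_{\sigma\in Sym_{2n}}\sign\sigma\;
t_{\sigma(1)}\circ\cdots\circ t_{\sigma(2n)}\circ t_{2n+1}.$$

\begin{thm}[Dzhumadil'daev]\label{main}
Let $A$ be $W_n^{rsym}$ or $W_n^{+rsym}$ if $p=0$, and $W_n({\bf m})^{rsym}$
if $p>0$.

i) The polynomial $s_{2n}^{rsym}$, with its arguments in any order, is an
identity of $A$.

Let $f$ be a left polynomial identity of $A$, multilinear if $p>0$.

ii) If $\deg f<2n+1$, then $f=0$.

iii) If $\deg f=2n+1$, then $f$ is a linear combination of the polynomials
$s_{2n}^{rsym}(t_{j_1},\ldots,t_{j_{2n}},t_l)$ with $j_1<\cdots<j_{2n}$.
If $f$ is multilinear in $t_1,\ldots,t_{2n+1}$, only the polynomials
\begin{equation}\label{tau}
s_{2n}^{rsym}(t_1,\ldots,t_{l-1},t_{l+1},\ldots,t_{2n+1},t_l),
\qquad 1\le l\le 2n+1,
\end{equation}
occur in this combination.
\end{thm}

Up to signs and numbering, (\ref{tau}) is the list $\tau_ls_{2n}^{rsym}$ of
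\cite{Dzh}. When $f$ is not multilinear, part iii) of the theorem in
\cite{Dzh} has to be read as above, with the arguments allowed to coincide.
Indeed, $s_{2n}^{rsym}(t_1,\ldots,t_{2n},t_1)$ is an identity of degree
$2n+1$ in only $2n$ variables. For $p=0$ it is nonzero in the free
right-symmetric algebra, since by ii) it fails in rank $n+1$.

\section{Identities of Witt algebras}

Part i) does not depend on the choice of $U$, as was anticipated in the
introduction of \cite{Dzh}.

\begin{thm}\label{basic}
Every algebra $U\D$ with $n$ derivations satisfies {\rm(\ref{st})}.
\end{thm}

Put $N=2n+1$ and $V=\{0,1,\ldots,N\}$. Since (\ref{st}) is multilinear, we
may assume that $a_k=u_k\der_{i_k}$ for $1\le k\le N$.

Draw a bijection $\pi:\{0,\ldots,2n\}\to\{1,\ldots,N\}$ as the graph on $V$
with arrows $k\to\pi(k)$. This graph is the disjoint union of a path from $0$
to $N$ and some cycles, possibly none. Give $\pi$ the weight
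$$w(\pi)=u_N\Bigl(\,\prod_{k=1}^{2n}\der_{i_{\pi(k)}}(u_k)\Bigr)
\der_{i_{\pi(0)}}\in U\D.$$
The bijections without cycles are the paths
$$\pi_\sigma:\quad 0\to\sigma(1)\to\cdots\to\sigma(2n)\to N,
\qquad\sigma\in Sym_{2n},$$
and (\ref{prod}) gives
\begin{equation}\label{path}
w(\pi_\sigma)=a_{\sigma(1)}\circ\cdots\circ a_{\sigma(2n)}\circ a_N .
\end{equation}

Let $S=\{s_0,\ldots,s_n\}$ be a subset of $\{0,\ldots,2n\}$ with $n+1$
elements. Call the pair $(\pi,S)$ \emph{admissible} if
$\pi(S)=V\setminus S$, that is, if the arrows starting in $S$ form a perfect
matching of $V$. In that case the list
\begin{equation}\label{list}
s_0,\ \pi(s_0),\ s_1,\ \pi(s_1),\ \ldots,\ s_n,\ \pi(s_n)
\end{equation}
is a permutation of $0,1,\ldots,N$, and we let $\eps(\pi,S)$ be its sign.
Exchanging two blocks of length two is an even permutation, so the numbering
of $S$ does not matter. For all other pairs put $\eps(\pi,S)=0$.

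\begin{lm}\label{fixS}
For every $S$ we have $\sum_\pi\eps(\pi,S)\,w(\pi)=0$.
\end{lm}

\begin{proof}
If $0\notin S$, no pair $(\pi,S)$ is admissible. Otherwise $V\setminus S$
consists of $n+1$ elements of $\{1,\ldots,N\}$, so we can fix two of them,
$k\ne l$, with $i_k=i_l$. Follow $\pi$ by the transposition of $k$ and $l$.
This preserves admissibility and the weight, and it exchanges two entries of
(\ref{list}). Hence the terms cancel in pairs.
\end{proof}

\begin{lm}\label{fixpi}
The sum $\sum_S\eps(\pi,S)$ equals $\sign\sigma$ if $\pi=\pi_\sigma$, and
equals $0$ if $\pi$ has a cycle.
\end{lm}

\begin{proof}
The path $\pi_\sigma$ has exactly one perfect matching. Its list is
$0,\sigma(1),\ldots,\sigma(2n),N$, whose sign is $\sign\sigma$.

Now fix a cycle $c_1\to c_2\to\cdots\to c_r\to c_1$ of $\pi$. If $r$ is odd,
there is no perfect matching. If $r$ is even, the cycle can be matched in
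exactly two ways, independently of the other components. They contribute to
(\ref{list}) the segments
$$c_1,c_2,\ldots,c_{r-1},c_r\qquad\text{and}\qquad c_2,c_3,\ldots,c_r,c_1.$$
A cyclic shift of an even number of entries is an odd permutation, so the
terms cancel in pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basic}]
By (\ref{path}) and Lemma~\ref{fixpi}, the sum
$\sum_{\pi,S}\eps(\pi,S)\,w(\pi)$ is the left side of (\ref{st}). By
Lemma~\ref{fixS} it is zero.
\end{proof}

\noindent{\bf Example 3.} For $n=1$ there are four admissible pairs:
$$\begin{array}{l|c|c|c}
\pi&S&\text{list}&\eps\\ \hline
0\to1\to2\to3&\{0,2\}&0\,1\,2\,3&+\\
0\to3,\ \ 1\rightleftarrows2&\{0,2\}&0\,3\,2\,1&-\\
0\to3,\ \ 1\rightleftarrows2&\{0,1\}&0\,3\,1\,2&+\\
0\to2\to1\to3&\{0,1\}&0\,2\,1\,3&-
\end{array}$$
Lemma~\ref{fixS} cancels the first two rows, and also the last two.
Lemma~\ref{fixpi} cancels the middle rows and leaves the Novikov identity.

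\medskip
\noindent{\bf Example 4.} The proof works unchanged for
$U=R[x_1,\ldots,x_n]$ over any commutative ring $R$. By (\ref{units}), the
$e_{ij}$ with $j\ge1$ span a copy of $Mat_n(R)$. Taking $a_1,\ldots,a_{2n}$
in this copy and $a_N=\sum_ie_{ii}$, we recover the Amitsur--Levitzki
identity.

\medskip
Two more lemmas give the rest of Theorem~\ref{main}. The first is the usual
linearisation. For $\sigma\in Sym_d$ write
${\bf j}\sigma=(j_{\sigma(1)},\ldots,j_{\sigma(d)})$.

\begin{lm}\label{lin}
Let $A$ and $f=\sum\lambda_{\bf j}t^{\bf j}$ be as in Theorem~\ref{main}.
For every word ${\bf j}$ of length $d$ and all $b_1,\ldots,b_d\in A$,
\begin{equation}\label{coef}
\sum_{\sigma\in Sym_d}\lambda_{{\bf j}\sigma}\;
b_{\sigma(1)}\circ\cdots\circ b_{\sigma(d)}=0.
\end{equation}
\end{lm}

\begin{proof}
Suppose that $f$ is multilinear. If ${\bf j}$ is an ordering of its
variables, the left side is the value of $f$ at $t_{j_r}=b_r$. If not, all
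$\lambda_{{\bf j}\sigma}$ are zero.

Suppose that $p=0$. Substitute $t_q=\sum_{r:\,j_r=q}z_rb_r$ for every $q$,
where $z_1,\ldots,z_d\in\K$. We get a polynomial in the $z_r$, with
coefficients in $A$, that vanishes on $\K^d$. As $\K$ is infinite, its
coefficients are zero. The coefficient of $z_1\cdots z_d$ is the left side of
(\ref{coef}).
\end{proof}

Consider two sequences of length $2n$, the second only for $n\ge2$:
\begin{align*}
E&=(e_{11},\,e_{12},\,e_{22},\,e_{23},\ldots,e_{n-1,n},\,e_{nn},\,e_{n0}),\\
E'&=(e_{n1},\,e_{11},\,e_{12},\ldots,e_{n-1,n-1},\,e_{n-1,n},\,e_{n0}).
\end{align*}
Thus $E'$ arises from $E$ by deleting $e_{nn}$ and putting $e_{n1}$ in front.
The idempotents $e_{ii}$ occupy the places $1,3,\ldots,2n-1$ of $E$ and the
places $2,4,\ldots,2n-2$ of $E'$.

\begin{lm}\label{stair}
Let $b_1,\ldots,b_d$ be a final segment of $E$, or let it be $E$ or $E'$ with
one idempotent written twice in succession. Then
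$b_{\sigma(1)}\circ\cdots\circ b_{\sigma(d)}\ne0$ if and only if
$b_{\sigma(r)}=b_r$ for all $r$.
\end{lm}

\begin{proof}
By (\ref{units}), a product is nonzero exactly when the second index of each
factor is the first index of the next. The given order has this property.
In any order that has it, $e_{n0}$ comes last. If $e_{ii}$ occurs, then just
one non-idempotent factor has first index $i$, and all copies of $e_{ii}$
must stand directly before that factor. Delete the idempotents. The remaining
factors have distinct second indices, so each determines its left neighbour.
Starting from $e_{n0}$, their order is forced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
i) This is a case of Theorem~\ref{basic}.

ii) Let ${\bf j}$ have length $d\le2n$. Substitute the last $d$ terms of $E$
in (\ref{coef}). By Lemma~\ref{stair} only the term with $\sigma=id$
survives, so $\lambda_{\bf j}=0$.

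iii) The argument for ii) did not use the degree of $f$, so only words of
length $2n+1$ occur in $f$. Let ${\bf j}$ be any word of this length, and let
$1\le k<2n$. Take $E$ if $k$ is odd and $E'$ if $k$ is even, write its $k$-th
term twice, and substitute the result in (\ref{coef}). By Lemma~\ref{stair}
only $\sigma=id$ and the transposition $\sigma=(k,k+1)$ survive, and they
give the same nonzero product. Hence
$$\lambda_{\bf j}+\lambda_{{\bf j}(k,k+1)}=0 .$$
So $\lambda_{\bf j}$ is skew-symmetric in $j_1,\ldots,j_{2n}$. It vanishes
when two of these indices coincide, by skew-symmetry if $p=0$ and by
multilinearity if $p>0$. Collecting terms, we obtain
$$f=\sum_{j_1<\cdots<j_{2n}}\ \sum_l\ \lambda_{(j_1,\ldots,j_{2n},l)}\;
s_{2n}^{rsym}(t_{j_1},\ldots,t_{j_{2n}},t_l).$$
If $f$ is multilinear in $t_1,\ldots,t_{2n+1}$, only the polynomials
(\ref{tau}) can have nonzero coefficients here.
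\end{proof}

\end{document}
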